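\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Corona Theorem with one unrestricted generator]{The Corona Theorem with one unrestricted generator for bounded holomorphic functions on the unit ball in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bezout equation has bounded holomorphic solutions on the unit ball whenever the corona data consist of multipliers of the Drury-Arveson space together with one arbitrary bounded holomorphic function. By a recent counterexample, two arbitrary functions cannot be allowed. The result follows from a localization theorem: if $g$ satisfies a weak Carleson condition, automatic on the disk, then membership in any ideal of $H^\infty(\B)$ with $g$ among its generators can be decided on the set $\{|g|<\varepsilon\}$. We also obtain a bounded extension theorem, and infinitely many generators are permitted.
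\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carleson's corona theorem \cite{Car} of 1962 says that if $g_0,\dots,g_N$ are bounded holomorphic functions on the disk and
\begin{equation}\label{data}
\sum_{j=0}^N|g_j(z)|^2\geq\delta^2>0
\end{equation}
at every point, then the Bezout equation
\begin{equation}\label{bezout}
\sum_{j=0}^Nf_jg_j=1
\end{equation}
has bounded holomorphic solutions. Rosenblum \cite{Ros} and Tolokonnikov \cite{Tol} later allowed $N=\infty$.

On the unit ball $\B$ of $\mathbb{C}^n$, $n\geq2$, there are two principal positive results. The cluster value theorem of McDonald \cite{McD} gives bounded solutions when $g_0$ is arbitrary and the other generators are continuous on the closed ball. The theorem of Costea, Sawyer and Wick \cite{CSW} gives solutions when every generator is a multiplier of the Drury-Arveson space $H^2_n$, the Hilbert space with kernel $(1-\langle z,w\rangle)^{-1}$. The problem behind both results was the corona problem for $H^\infty(\B)$. Pan, Wang and Yu \cite{PWY} have now answered it negatively, with two generators.

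Thus at most one generator can be left unrestricted. Our main result is that one can be, even when the others are Drury-Arveson multipliers.

\begin{theorem}\label{main}
Let $n\geq1$. Let $g=(g_j)_{j=1}^\infty$ be a multiplier from $H^2_n$ to $H^2_n(\ell^2)$, for instance a finite family of multipliers of $H^2_n$, and let $g_0$ be any function in $H^\infty(\B)$. If \eqref{data} holds on $\B$ with $N=\infty$, then \eqref{bezout} has a solution $(f_j)_{j=0}^\infty\in H^\infty(\B;\ell^2)$. Its norm is bounded in terms of $n$, $\delta$, $\|g_0\|_\infty$ and the multiplier norm of $g$.
\end{theorem}

Much less than the multiplier property is needed. It is enough that $g$ be bounded and that, for some finite $p$,
\begin{equation}\label{Cp}
\sup_{z\in\B}\int_{\B}|\widetilde\nabla g(w)|^p\,\bigl(1-|\varphi_z(w)|^2\bigr)\,d\lambda_n(w)<\infty .
\end{equation}
Here $\widetilde\nabla$, $\varphi_z$ and $\lambda_n$ are the invariant gradient, the involutive automorphisms and the invariant measure. If the factor $1-|\varphi_z|^2$ is raised to the power $n$, then \eqref{Cp} with $p=2$ is the $BMOA$ condition, which every bounded function satisfies. So for $n=1$ there is no restriction and we recover Carleson's theorem. For $n\geq2$, \emph{both} functions in a two-generator counterexample must violate \eqref{Cp} for every $p$.

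Our solutions are bounded but are not claimed to be multipliers, which would be impossible for general $g_0$. Our conditions are sufficient, and we do not claim that they are necessary. No proof below uses \cite{PWY} or the corona theorem of \cite{CSW}.

\section{The corona problem for $H^\infty(\B)$}

\begin{notation}
Put $\rho(z)=1-|z|^2$, $d\lambda_n=\rho^{-n-1}dV$ and $R=\sum z_j\partial/\partial z_j$. The Bergman metric is
\[
|v|_z^2=\frac{|v|^2}{\rho(z)}+\frac{|\langle v,z\rangle|^2}{\rho(z)^2},
\]
and $\beta$ is its distance, so that $\tanh\beta(z,w)=|\varphi_z(w)|$. Differential forms are always measured in this metric. If $F$ takes values in a Hilbert space, $|dF|(z)$ is the norm of its real differential with respect to $|\cdot|_z$. For holomorphic $F$ this is M\"obius invariant, comparable to $|\widetilde\nabla F|$, and at most $\|F\|_\infty$. A scalar holomorphic $\Phi$ is a Bloch function if $|d\Phi|$ is bounded, or equivalently if $\rho|R\Phi|$ is bounded \cite[Chapter 3]{Zhu}.

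For $\zeta\in\partial\B$ we parametrize the radius to $\zeta$ by
\[
\zeta_t=(1-e^{-t})\zeta\quad(t\geq0),\qquad \zeta_t=0\quad(t<0).
\]
For $t\geq0$ its Bergman speed is between $\frac12$ and $1$, and $\rho(\zeta_t)\approx e^{-t}$. When $\zeta$ is fixed and $I=[t_1,t_2]\subset[0,\infty)$, we write $\int_Ia=\int_{t_1}^{t_2}a(\zeta_t)\,dt$ and $[u]_I=u(\zeta_{t_2})-u(\zeta_{t_1})$. In $\ell^2$ we put $x\cdot y=\sum x_jy_j$ and $\langle x,y\rangle=x\cdot\overline y$.
\end{notation}

\subsection{The Localization Theorem}

The following notion takes the place of a Carleson measure.

\begin{definition}
A \emph{gauge}, with exponent $L$, is a positive Borel function $a$ on $\B$ such that
\[
a(w)\leq Ce^{L\beta(z,w)}a(z),\qquad z,w\in\B .
\]
A gauge is \emph{admissible} if it is bounded and there are a Bloch function $\Phi$ and a constant $C$ such that, for all $\zeta$ and $I$,
\begin{equation}\label{adm}
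\int_Ia\leq[\re\Phi]_I+C .
\end{equation}
A function $g\in H^\infty(\B;\ell^2)$ is \emph{tame} if $\exp(-c/|dg|)\leq a$ for some $c>0$ and some admissible gauge $a$. We read $\exp(-c/0)$ as $0$.
\end{definition}

Sums and positive multiples of admissible gauges are admissible. Hence finitely many tame functions together form a tame function, and the scalar tame functions form an algebra.

\begin{theorem}\label{local}
Let $g\in H^\infty(\B;\ell^2)$ be tame, let $\varepsilon>0$, and put $U=\{z\in\B:|g(z)|<\varepsilon\}$.
\begin{enumerate}
\item For each $F\in H^\infty(U)$ there is $\widetilde F\in H^\infty(\B)$ with $|\widetilde F-F|\leq C|g|$ on $U$. In particular $\widetilde F=F$ on the zero set of $g$.
\item Let $G\in H^\infty(\B;\ell^2)$ and $h\in H^\infty(\B)$ be arbitrary. Suppose that
\[
h=G\cdot F+g\cdot V\quad\text{on }U,\qquad F,V\in H^\infty(U;\ell^2).
\]
Then $h=G\cdot\widetilde F+g\cdot\widetilde V$ on $\B$ for some $\widetilde F,\widetilde V\in H^\infty(\B;\ell^2)$.
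\end{enumerate}
\end{theorem}

The condition in (2) is plainly also necessary. The next theorem supplies tame functions. We write $B_q^\sigma$ for the Besov-Sobolev spaces in the notation of \cite{CSW}, so that $H^2_n=B_2^{1/2}$.

\begin{theorem}\label{examples}
A function $g\in H^\infty(\B;\ell^2)$ is tame in each of the following cases.
\begin{enumerate}
\item It satisfies \eqref{Cp} for some $p$, or merely, for some $c>0$,
\[
\sup_{z\in\B}\int_{\B}\exp\Bigl(-\frac{c}{|dg|(w)}\Bigr)\bigl(1-|\varphi_z(w)|^2\bigr)\,d\lambda_n(w)<\infty .
\]
\item $\sup_z\|g\circ\varphi_z\|_{B_q^\sigma}<\infty$, where $1<q<\infty$ and $0\leq q\sigma\leq1$. This covers all multipliers from $H^2_n$ to $H^2_n(\ell^2)$, and all kernel multipliers of $H^2_n$ in the sense of Sawyer and Wick \cite{SaWi}.
\item $g=F\circ P$, where $F\in H^\infty(\mathbb{D})$ is arbitrary and $P$ is a nonconstant homogeneous polynomial with $|P|<1$ on $\B$.
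\item $|dg|\leq C/\log(2+\log(1/\rho))$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corona}
If $g=(g_j)_{j=1}^\infty$ is tame, $g_0\in H^\infty(\B)$, and \eqref{data} holds, then \eqref{bezout} has a solution in $H^\infty(\B;\ell^2)$.
\end{corollary}

Indeed, $1/g_0$ is bounded on $\{|g|<\delta/2\}$, so Theorem \ref{local}(2) applies with $G=g_0$, $F=1/g_0$, $V=0$ and $h=1$. Theorem \ref{main} follows from this and Theorem \ref{examples}(2). Its norm bound holds because each constant in the proofs depends only on the constants in the hypotheses.

Let $\mathcal T$ be the uniform closure of the scalar tame functions. It contains the ball algebra and the multiplier algebra of $H^2_n$.

\begin{corollary}
\begin{enumerate}
\item For every character $m$ of $H^\infty(\B)$ and every $g_0\in H^\infty(\B)$, there is a net $z_\alpha$ in $\B$ such that $g(z_\alpha)\to m(g)$ for all $g\in\mathcal T\cup\{g_0\}$.
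\item Let $g=(g_1,\dots,g_N)$ be tame and let $G$ be any finite family in $H^\infty(\B)$. Then $G\cdot F=1$ has a bounded holomorphic solution on $\B$ if and only if, for each $\omega\in\mathbb{C}^N$, it has one on $\{|g-\omega|<\varepsilon\}$ for some $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\textbf{Proof}: If (1) fails, there are tame $g_1,\dots,g_N$ such that the functions $g_j-m(g_j)$, $0\leq j\leq N$, satisfy \eqref{data}. By Corollary \ref{corona} they generate the unit ideal, although $m$ annihilates them. For (2), suppose that the local solutions exist and that a character $m$ annihilates $G$. Theorem \ref{local}(2), applied to $g-m(g)$ and $h=1$, gives the same contradiction. \qed

\subsubsection{Prior results}

For unrestricted data on the ball, solutions exist in $H^p$, $p<\infty$, and in $BMOA$; see Varopoulos \cite{Var} and Andersson and Carlsson \cite{AnCa}. Those methods stop short of $H^\infty$ because ordinary Carleson measure data need not give bounded solutions of the $\db$ equation when $n\geq2$. Sawyer and Wick \cite{SaWi} studied the corona problem for kernel multiplier algebras and solved it on the disk. Corollary \ref{corona} gives bounded solutions for kernel multipliers of $H^2_n$ in every dimension, though not solutions in that algebra.

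Localization over the maximal ideal space of $H^\infty(\mathbb{D})$ was developed by Brudnyi \cite{Bru}, and Brudnyi and Withanachchi \cite{BrWi} treat related questions on the polydisk. Theorem \ref{local} is a counterpart on the ball.

Several ideas in the proof have earlier sources.
\begin{itemize}
\item Damping a $\db$ kernel by a holomorphic exponential is due to Jones \cite{Jon}.
\item The positivity of $\re(1-\langle z,w\rangle)^{-1}$ was used for interpolation in the ball by Berndtsson \cite{Ber}, and for Carleson measures of $H^2_n$ by Arcozzi, Rochberg and Sawyer \cite{ArRoSa}.
\item Theorem \ref{approx} is an analogue of the $\varepsilon$-approximability theorem of Varopoulos and Garnett \cite[Chapter VIII]{Gar}. In place of their stopping times we use a smooth version of the play operator from the theory of hysteresis.
\item The Koszul complex is used as in H\"ormander \cite{Hor}, in the formalism of Andersson \cite{And}.
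\end{itemize}

\subsection{Plan of the paper}

Section \ref{gauges} reduces integrals over the ball to integrals along one radius. In Section \ref{dbar} we conjugate Charpentier's operator by $e^\Phi$ and obtain bounded solutions for data majorized by an admissible gauge.

The main step is in Section \ref{approxsec}. There we approximate a tame $g$ uniformly by a smooth $\psi$ whose gradient has an admissible majorant. All cutoffs in the Koszul complex of Section \ref{koszul} are built from $\psi$. Consequently no derivative of the unrestricted functions $G$, $F$, $V$ or $h$ is ever estimated. Section \ref{carleson} proves Theorem \ref{examples}, and the appendix contains the routine verifications.

\section{Gauges and radial averages}\label{gauges}

Put
\[
D=D(z,w)=|1-\langle z,w\rangle|,\qquad\Lambda=\Lambda(z,w)=\frac{D(z,w)}{\rho(w)} .
\]
Both $\rho(z)$ and $\rho(w)$ are at most $2D$. Let $\sigma$ denote surface measure on $\partial\B$. See the appendix for the proof of the following lemma.

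\begin{lemma}\label{geometry}
Let $z=\zeta_t$ and $w=\xi_\tau$ with $t,\tau\geq0$, and let $m=\min(t,\tau)$. Then
\begin{gather}
\beta(\zeta_{t-x},\xi_{\tau-x})\leq\beta(z,w)+C,\qquad x\geq0,\label{g1}\\
e^{\beta(\zeta_m,w)}\leq C\Lambda,\qquad e^{t-m}\leq CD/\rho(z),\label{g2}\\
e^{n\tau}\int_{\partial\B}\Lambda(z,\xi_\tau)^{-n-1}\,d\sigma(\xi)\leq Ce^{m-\tau}.\label{g3}
\end{gather}
\end{lemma}

For a locally bounded Borel function $a\geq0$ define
\[
Ta(\zeta_t)=\int_0^\infty e^{-x/2}a(\zeta_{t-x})\,dx .
\]
Directly from the definition,
\begin{gather}
Ta(\zeta_\tau)\leq e^{(t-\tau)/2}\,Ta(\zeta_t),\qquad\tau\leq t,\label{T1}\\
\int_ITa\leq2\int_Ia+4\sup a.\label{T2}
\end{gather}
For \eqref{T2}, note that translating $I$ by $x$ changes $\int_Ia$ by at most $x\sup a$. If $a$ is a gauge, then $a\leq CTa$, and $Ta$ is a gauge by \eqref{g1}. If $a$ is admissible, so is $Ta$ by \eqref{T2}.

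\begin{lemma}\label{schur}
Let $a$ be a gauge with exponent $L$, let $s\geq L+n+1$, and let $\alpha\in\{0,\frac12\}$. For $z=\zeta_t$,
\[
\int_{\B}\Bigl(\frac{\rho(z)}D\Bigr)^{\alpha}\frac{a(w)}{\Lambda^s|\varphi_z(w)|^{2n-1}}\,d\lambda_n(w)\leq C\int_{-1}^te^{-\alpha(t-\tau)}a(\zeta_\tau)\,d\tau .
\]
When $\alpha=\frac12$ the right side is at most $CTa(z)$.
\end{lemma}

\textbf{Proof}: The right side dominates $a(z)$, since $a(z)\approx a(\zeta_\tau)$ for $t-1\leq\tau\leq t$. The region $|\varphi_z(w)|<\frac12$ contributes at most $Ca(z)$, because $|w|^{1-2n}$ is locally integrable. Elsewhere we may discard the factor $|\varphi_z(w)|^{1-2n}$.

Write $w=\xi_\tau$, so that $d\lambda_n\leq Ce^{n\tau}d\tau\,d\sigma(\xi)$. By \eqref{g2} we have $a(w)\leq C\Lambda^La(\zeta_m)$ and $\rho(z)/D\leq Ce^{m-t}$. By \eqref{g3} the remaining integral is at most
\[
C\int_0^\infty e^{-\alpha(t-m)}e^{m-\tau}a(\zeta_m)\,d\tau=C\int_0^te^{-\alpha(t-\tau)}a(\zeta_\tau)\,d\tau+Ca(z).\qed
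\]

\section{Charpentier's solution kernels with a holomorphic weight}\label{dbar}

We quote the ameliorated Charpentier operators \cite{Cha} in the explicit form found in \cite[Section 3]{CSW}. Let $s>n$ be an integer and $0\leq q\leq n-1$. For a $(0,q+1)$-form $\eta$, let $\eta^\flat(w,z)$ be obtained by contracting $\eta(w)$ with $\sum(\overline{w_j}-\overline{z_j})\partial/\partial\overline{w_j}$ and then replacing each $d\overline{w_j}$ by $d\overline{z_j}$. There is a scalar kernel $K$ with
\begin{equation}\label{kernel}
|K(w,z)|\leq C\,\frac{D^{n-1-q}\rho(w)^q}{(D|\varphi_z(w)|)^{2n}}\,\Lambda^{n-s}
\end{equation}
such that
\[
\mathcal C_s\eta(z)=\int_{\B}K(w,z)\,\eta^\flat(w,z)\,dV(w)
\]
satisfies $\db\mathcal C_s\eta=\eta$ whenever $\eta$ is $\db$-closed and smooth on the closed ball.

We let $\mathcal C_s$ act componentwise on forms with values in a separable Hilbert space. The equation $\db\mathcal C_s\eta=\eta$ persists, in the sense of distributions, for measurable closed forms majorized by a gauge, provided $s$ is large. See the appendix.

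\begin{lemma}\label{pointwise}
We have
\[
|\mathcal C_s\eta|(z)\leq C\int_{\B}\Bigl(\frac{\rho(z)}D\Bigr)^{q/2}\frac{|\eta|(w)}{\Lambda^s|\varphi_z(w)|^{2n-1}}\,d\lambda_n(w).
\]
\end{lemma}

\textbf{Proof}: The standard identity
\[
D^2|\varphi_z(w)|^2=\rho(w)|w-z|^2+|\langle w-z,w\rangle|^2
\]
says that $|w-z|_w=\Lambda|\varphi_z(w)|$. This bounds the effect of the contraction.

For any vector $v$ we have $|v|\leq\rho(z)^{1/2}|v|_z$. Since $|w-z|^2\leq2D$, we also have
\[
|\langle v,w\rangle|\leq|\langle v,z\rangle|+|v||w-z|\leq C(\rho(z)D)^{1/2}|v|_z .
\]
Thus $|v|_w\leq C(\rho(z)/D)^{1/2}\Lambda|v|_z$. It follows that the norm of $\eta^\flat(w,z)$, as a form at $z$, is at most
\[
C(\rho(z)/D)^{q/2}\Lambda^{q+1}|\varphi_z(w)|\,|\eta|(w).
\]
Finally \eqref{kernel} gives $|K|\,dV\leq C\Lambda^{-s-1-q}|\varphi_z(w)|^{-2n}d\lambda_n$. \qed

\begin{proposition}\label{solve}
Let $\eta$ be a measurable $\db$-closed $(0,q+1)$-form, with values in a separable Hilbert space, such that $|\eta|\leq a$ for an admissible gauge $a$. Then $\db v=\eta$ has a solution with $|v|\leq CTa$ if $q\geq1$, and a bounded solution if $q=0$.
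\end{proposition}

\textbf{Proof}: For $q\geq1$ take $v=\mathcal C_s\eta$ with $s$ large, and apply Lemmas \ref{pointwise} and \ref{schur}.

For $q=0$ let $\Phi$ be as in \eqref{adm}. The form $e^\Phi\eta$ is closed. It is majorized by $ae^{\re\Phi}$, which is a gauge because $\Phi$ is a Bloch function. For large $s$ put
\[
v=e^{-\Phi}\,\mathcal C_s(e^\Phi\eta).
\]
Then $\db v=\eta$. Since $a$ is bounded, \eqref{adm} extends to intervals in $[-1,\infty)$. The two lemmas now give
\begin{align*}
|v(\zeta_t)|&\leq C\int_{-1}^ta(\zeta_\tau)\,e^{\re\Phi(\zeta_\tau)-\re\Phi(\zeta_t)}\,d\tau\\
&\leq C\int_{-1}^ta(\zeta_\tau)\exp\Bigl(-\int_\tau^ta(\zeta_x)\,dx\Bigr)d\tau\leq C.\qed
\end{align*}

\section{An approximation theorem}\label{approxsec}

\begin{theorem}\label{approx}
Let $g\in H^\infty(\B;\ell^2)$ be tame and let $\varepsilon>0$. There is $\psi\in C^\infty(\B;\ell^2)$ such that $|g-\psi|<\varepsilon$ and $|d\psi|$ is majorized by an admissible gauge.
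\end{theorem}

The proof occupies this section. Constants may depend on $g$ and $\varepsilon$, but not on $\zeta$ or $t$.

\subsection{The radial equation}

Let $a$ be an admissible gauge with $\exp(-c/|dg|)\leq a$. Adding $\rho$, which is admissible with $\Phi=0$, we may assume $a\geq\rho$. Replace $\log a(z)$ by its average against a fixed smooth bump function of $|\varphi_z(w)|^2$ with respect to $\lambda_n$. This changes $a$ by a bounded factor and makes $\log a$ smooth with bounded gradient. Then multiply $a$ by a small constant.

After these changes $a$ is still admissible, and $N=\log(1/a)$ satisfies
\begin{equation}\label{N}
N\geq1,\qquad|dN|\leq C,\qquad|dg|\leq C/N .
\end{equation}
The last inequality holds because $N\leq c/|dg|+C$ and $|dg|$ is bounded. Since $N(z)\leq(1+C\beta(z,w))N(w)$, the function $1/N$ is a gauge and
\begin{equation}\label{TN}
T(1/N)\leq C/N .
\end{equation}

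Let $M=(1+\|g\|_\infty)/\varepsilon$. On each radius, define $\psi$ by $\psi(0)=g(0)$ and
\begin{equation}\label{ode}
\partial_t\psi=\kappa y,\qquad y=g-\psi,\qquad\kappa=M\exp\Bigl(2N\Bigl(\frac{|y|^2}{\varepsilon^2}-1\Bigr)\Bigr).
\end{equation}
Thus $\psi$ moves toward $g$, and moves very slowly unless $|y|$ is near $\varepsilon$. We have
\begin{equation}\label{energy}
\tfrac12\partial_t|y|^2=\re\langle\partial_tg,y\rangle-\kappa|y|^2 .
\end{equation}
The right side is negative when $|y|=\varepsilon$. Hence $|y|<\varepsilon$, $\kappa\leq M$, and the solution exists for all $t\geq0$. It is smooth in $(\zeta,t)$, so $\psi$ is smooth off the origin and continuous at the origin. Note also that
\begin{equation}\label{small}
\kappa\leq Ma\quad\text{wherever }|y|^2\leq\varepsilon^2/2 .
\end{equation}

\subsection{Estimates for the gradient}

\begin{lemma}\label{rate}
The function $\kappa$ is a gauge, and $|d\psi|\leq CT\kappa$ off the origin.
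\end{lemma}

\textbf{Proof}: We first show that
\begin{equation}\label{kN}
\kappa\leq C/N .
\end{equation}
By \eqref{N} and \eqref{energy},
\[
\partial_t\log(N\kappa)\leq C-4N\kappa|y|^2/\varepsilon^2 .
\]
Where $|y|^2\leq\varepsilon^2/2$, in particular at $t=0$, \eqref{small} gives $N\kappa\leq MNe^{-N}\leq M$. So wherever $N\kappa>M$ we have $\partial_t\log(N\kappa)\leq C-2N\kappa$. This proves \eqref{kN}.

Next let $v$ be a real tangent vector to $\partial\B$ at $\zeta$. A prime will denote differentiation with respect to $\zeta$ in the direction $v$, with $t$ fixed. Let $\ell(t)=|(1-e^{-t})v|_{\zeta_t}$. The formula for the metric gives
\[
\ell(\tau)\leq Ce^{-(t-\tau)/2}\ell(t),\qquad0\leq\tau\leq t,
\]
and \eqref{N} gives $|g'|\leq C\ell/N$ and $|N'|\leq C\ell$. Differentiating \eqref{ode}, we get
\[
\partial_t\psi'=A(g'-\psi')+2\kappa N'\Bigl(\frac{|y|^2}{\varepsilon^2}-1\Bigr)y,\qquad Ax=\kappa x+\frac{4N\kappa}{\varepsilon^2}\re\langle x,y\rangle\,y .
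\]
The real linear operator $A$ satisfies $\re\langle Ax,x\rangle\geq0$ and $\|A\|\leq5N\kappa$. Therefore
\[
\tfrac12\partial_t|\psi'|^2\leq C\kappa\ell|\psi'| .
\]
Since $\psi'=0$ at $t=0$, it follows that
\[
|\psi'(\zeta_t)|\leq C\int_0^t\kappa(\zeta_\tau)\ell(\tau)\,d\tau\leq C\ell(t)\,T\kappa(\zeta_t).
\]

The radial and spherical directions are orthogonal in the Bergman metric, and $|\partial_t\psi|\leq\varepsilon\kappa$. Hence
\[
|d\psi|\leq C(\kappa+T\kappa).
\]
By \eqref{kN} and \eqref{TN} this is at most $C/N$, so $|dy|\leq C/N$. The definition of $\kappa$ now gives
\[
|d\log\kappa|\leq CN|dy|+2|dN|\leq C .
\]
Thus $\kappa$ is a gauge. In particular $\kappa\leq CT\kappa$, and the lemma follows. \qed

\subsection{Construction of the Bloch function}

Put $\kappa_1=T\kappa$, and let $L\geq1$ be an exponent for this gauge. We claim that
\begin{equation}\label{osc}
|\psi(w)-\psi(z)|\leq C\Lambda^L\Bigl(\frac D{\rho(z)}\Bigr)^{1/2}\kappa_1(z),\qquad z,w\in\B .
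\end{equation}
Use the notation of Lemma \ref{geometry}. Integrating $|d\psi|$ along the geodesic from $\zeta_m$ to $w$, and using \eqref{g2}, gives
\[
|\psi(w)-\psi(\zeta_m)|\leq C\Lambda^L\kappa_1(\zeta_m).
\]
By \eqref{T1}, both $\kappa_1(\zeta_m)$ and $|\psi(\zeta_m)-\psi(z)|$ are at most $Ce^{(t-m)/2}\kappa_1(z)$. The second inequality in \eqref{g2} completes the proof of \eqref{osc}.

For large $s$, the weighted Bergman projection
\[
\Pi F(z)=c_s\int_{\B}\Bigl(\frac{\rho(w)}{1-\langle z,w\rangle}\Bigr)^sF(w)\,d\lambda_n(w)
\]
reproduces holomorphic functions that are $O(1/\rho)$; see \cite[Theorem 2.2]{Zhu}. This applies to $Rg$, because $\rho|Rg|\leq|dg|\leq C/N$. Define the scalar holomorphic function $H=\Pi\langle Rg,\psi\rangle$. Then
\[
H(z)-\langle Rg(z),\psi(z)\rangle=c_s\int_{\B}\Bigl(\frac{\rho(w)}{1-\langle z,w\rangle}\Bigr)^s\langle Rg(w),\psi(w)-\psi(z)\rangle\,d\lambda_n(w).
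\]
By \eqref{osc}, Lemma \ref{schur} and \eqref{TN}, for $s$ large enough,
\begin{align}
\rho(z)\,\bigl|H(z)-\langle Rg(z),\psi(z)\rangle\bigr|
&\leq C\kappa_1(z)\int_{\B}\Bigl(\frac{\rho(z)}D\Bigr)^{1/2}\frac{\Lambda^{L+1-s}}{N(w)}\,d\lambda_n(w)\notag\\
&\leq C\,\frac{\kappa_1(z)}{N(z)} .\label{comm}
\end{align}
In particular $\rho|H|$ is bounded. So the holomorphic function $\Psi$ with $\Psi(0)=0$ and $R\Psi=H(0)-H$ is a Bloch function.

On holomorphic functions $\partial_t=(e^t-1)^{-1}R$. Thus \eqref{comm} gives
\[
\partial_t\Psi=-\langle\partial_tg,\psi\rangle+O\Bigl(\frac{\kappa_1}N+e^{-t}\Bigr),\qquad t\geq1 .
\]
On the other hand, \eqref{energy} can be written as
\[
\kappa|y|^2=\tfrac12\partial_t\bigl(|g|^2-|y|^2\bigr)-\re\langle\partial_tg,\psi\rangle ,
\]
and \eqref{small} gives $\kappa\leq2\varepsilon^{-2}\kappa|y|^2+Ma$. We combine these three relations and integrate over $I$. The function $|g|^2-|y|^2$ is bounded, and $I\cap[0,1]$ contributes a bounded amount. Hence
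\begin{equation}\label{absorb}
\int_I\kappa\leq2\varepsilon^{-2}[\re\Psi]_I+C_1\int_I\frac{\kappa_1}N+M\int_Ia+C .
\end{equation}

Where $N\geq4C_1$ we have $C_1\kappa_1/N\leq\kappa_1/4$. Elsewhere $a\geq e^{-4C_1}$, and since $\kappa_1\leq2M$ we have $C_1\kappa_1/N\leq Ca$. So \eqref{T2} gives
\[
C_1\int_I\frac{\kappa_1}N\leq\frac12\int_I\kappa+C\int_Ia+C .
\]
Absorbing the first term into the left side of \eqref{absorb}, we obtain
\[
\int_I\kappa\leq4\varepsilon^{-2}[\re\Psi]_I+C\int_Ia+C .
\]
Since $a$ is admissible, so is $\kappa$, and hence so is $\kappa_1$.

Finally, replace $\psi$ by $\theta g+(1-\theta)\psi$, where $0\leq\theta\leq1$ is smooth, compactly supported and equal to $1$ near the origin. The new function is smooth and within $\varepsilon$ of $g$. Its gradient is still $O(\kappa_1)$, because $\kappa_1$ is bounded below on the support of $\theta$. This proves Theorem \ref{approx}. \qed

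\section{The Koszul complex}\label{koszul}

Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. We work in the exterior algebra generated by the $e_j$ and the $d\overline{z_k}$, with Hilbert space norms. Coefficients may lie in an auxiliary separable Hilbert space. Let $\iota$ be the antiderivation with $\iota e_j=g_j$ and $\iota\,d\overline{z_k}=0$. It is bounded in each degree, $\iota^2=0$, and it anticommutes with $\db$. So $\nabla=\iota-\db$ is an antiderivation with $\nabla^2=0$.

Call $X=X_0+\dots+X_n$ \emph{controlled of degree $k$} if
\begin{itemize}
\item $X_q$ is a measurable $(0,q)$-form with values in $\bigwedge^{k+q}\ell^2$,
\item $X_0$ is bounded, and
\item $|X_1|,\dots,|X_n|$ are majorized by an admissible gauge.
\end{itemize}
Multiplication by a bounded holomorphic function preserves this class.

\begin{lemma}\label{chase}
Let $X$ be controlled of degree $k\geq0$, and suppose that $\nabla X$ contains no differentials $d\overline{z_j}$. Then there is a controlled $W$ of degree $k+1$ such that $X-\nabla W$ is a bounded holomorphic function with values in $\bigwedge^k\ell^2$.
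\end{lemma}

\textbf{Proof}: The hypothesis says that $\db X_q=\iota X_{q+1}$ for $0\leq q<n$. Put $W_n=0$. For $q=n,\dots,1$ in turn, use Proposition \ref{solve} to solve
\[
\db W_{q-1}=\iota W_q-X_q .
\]
At each stage the right side has an admissible majorant. It is closed for $q=n$ by its degree. For $q<n$ it is closed because
\begin{equation}\label{closed}
\db(\iota W_q-X_q)=-\iota(\iota W_{q+1}-X_{q+1})-\iota X_{q+1}=0 .
\end{equation}
The last step yields a bounded $W_0$, so $W$ is controlled. By construction $X-\nabla W=X_0-\iota W_0$. This function is bounded, and it is holomorphic by \eqref{closed} with $q=0$. \qed

\subsection{Proof of Theorem \ref{local}}

By Theorem \ref{approx} there is a smooth $\psi$ with $|g-\psi|<\varepsilon/8$ and $|d\psi|\leq a$, where $a$ is admissible. Let $\chi$ be a smooth function of $|\psi|^2$ that equals $1$ for $|\psi|\leq\varepsilon/2$ and vanishes for $|\psi|\geq3\varepsilon/4$. Then $|d\chi|\leq Ca$, the support of $\chi$ lies in $\{|g|\leq7\varepsilon/8\}$, and $\chi=1$ on $\{|g|\leq3\varepsilon/8\}$.

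On $\{|\psi|>\varepsilon/4\}$ we have $|\langle g,\psi\rangle|\geq|\psi|^2/2$. There we define
\[
\gamma=\frac{\sum_j\overline{\psi_j}\,e_j}{\langle g,\psi\rangle},\qquad\Gamma=\sum_{q=0}^n\gamma\wedge(\db\gamma)^q .
\]
The function $\gamma$ is bounded, and $|\db\gamma|\leq Ca$ because $g$ is holomorphic. From $\iota\gamma=1$ we get $\nabla\gamma=1-\db\gamma$ and $\nabla\db\gamma=0$. Therefore $\nabla\Gamma=1$. Put
\[
Q=(1-\chi)\Gamma,\qquad\Omega=1-\nabla Q=\chi-\db\chi\wedge\Gamma .
\]
These forms are smooth on $\B$ and controlled, of degrees $1$ and $0$ respectively. Also $\nabla\Omega=0$, and $\Omega$ is supported in $\{|g|\leq7\varepsilon/8\}\subset U$.

Let $F$ be bounded and holomorphic on $U$, with scalar or $\ell^2$ values. Extended by zero, $F\Omega$ is controlled of degree $0$ and satisfies $\nabla(F\Omega)=0$. Lemma \ref{chase} gives
\begin{equation}\label{ext}
F\Omega=\widetilde F+\nabla W,
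\end{equation}
with $\widetilde F$ bounded and holomorphic on $\B$, and $W$ controlled of degree $1$. The part of \eqref{ext} without differentials is $\chi F=\widetilde F+\iota W_0$. So $|\widetilde F-F|\leq C|g|$ where $\chi=1$. On the rest of $U$ we have $|g|\geq3\varepsilon/8$, and the same bound is trivial. This proves (1).

For (2), identify $V$ with $\sum V_je_j$. Then $\nabla(V\wedge\Omega)=(g\cdot V)\Omega$, and so
\begin{align*}
h=h\Omega+\nabla(hQ)&=G\cdot(F\Omega)+(g\cdot V)\Omega+\nabla(hQ)\\
&=G\cdot\widetilde F+\nabla X,
\end{align*}
where
\[
X=G\cdot W+V\wedge\Omega+hQ .
\]
Here $G$ acts on the auxiliary $\ell^2$ in which $F$ takes its values. The form $X$ is controlled of degree $1$, and $\nabla X=h-G\cdot\widetilde F$ is a function. By Lemma \ref{chase}, $X=\widetilde V+\nabla W'$ with $\widetilde V\in H^\infty(\B;\ell^2)$. Then $\nabla X=\iota\widetilde V=g\cdot\widetilde V$, which proves (2). \qed

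\section{Carleson conditions}\label{carleson}

\begin{lemma}\label{sweep}
Suppose that $A\geq0$ is measurable and
\[
\sup_{z\in\B}\int_{\B}A(w)\bigl(1-|\varphi_z(w)|^2\bigr)\,d\lambda_n(w)<\infty .
\]
Then there is an admissible gauge $a$ such that $a(z)\geq\int_{\beta(z,w)<1}A\,d\lambda_n$ for all $z$.
\end{lemma}

\textbf{Proof}: Put $d\mu=\rho A\,d\lambda_n$. The hypothesis reads
\begin{equation}\label{mu}
\rho(z)\int_{\B}\frac{d\mu(w)}{D(z,w)^2}\leq C,\qquad z\in\B .
\end{equation}
In particular $\mu$ is finite. Define
\[
a_0(z)=\rho(z)\int_{\B}\frac{\rho(w)^2}{D(z,w)^4}\,d\mu(w),\qquad\Phi(z)=\int_{\B}\frac{d\mu(w)}{1-\langle z,w\rangle}.
\]
By \eqref{mu}, $a_0$ is bounded and $\Phi$ is a Bloch function. The functions $\log\rho$ and $\log D(\cdot,w)$ are Lipschitz for $\beta$, uniformly in $w$. So $a_0+\rho$ is a gauge. When $\beta(z,w)<1$ we have $\rho(z)\approx\rho(w)\approx D$, so a multiple of $a_0+\rho$ has the required lower bound.

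It remains to verify \eqref{adm}. For $z=r\zeta$ and $\omega=\langle\zeta,w\rangle$,
\[
2\re\frac1{1-r\omega}=1+\frac{\rho(z)}{D^2}+\frac{1-|\omega|^2}{|r^{-1}-\omega|^2}.
\]
By \eqref{mu}, the first two terms have bounded integrals with respect to $\mu$. The derivative of the third term in $r$ is
\[
\frac{2r^2(1-|\omega|^2)(r^{-1}-\re\omega)}{D^4}\geq\frac{r^2\rho(w)^2}{D^4}.
\]
Also $dr/dt=e^{-t}\geq\rho(z)/2$. So the integral of the third term increases with $t$, at a rate of at least $a_0/8$ once $r\geq\frac12$. Hence
\[
\int_Ia_0\leq16\,[\re\Phi]_I+C .
\]
Since $\int_I\rho\leq2$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{examples}}

We may assume $\|g\|_\infty\leq1$.

(1) Since $e^{-c/x}\leq Cx^p$ for $x>0$, condition \eqref{Cp} implies the exponential condition. Apply Lemma \ref{sweep} to $A=\exp(-c/|dg|)$.

Fix $z$ with $x=|dg|(z)>0$. Cauchy's estimate for the second derivatives of $g\circ\varphi_z$ shows that $|dg|\geq x/2$ on the set $\{w:|\varphi_z(w)|<c_nx\}$, for a small $c_n>0$. Therefore
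\[
a(z)\geq c'x^{2n}e^{-2c/x}\geq c''e^{-3c/x},
\]
and $g$ is tame.

(2) We use the following norm equivalences from \cite[Section 6]{CSW}. For $1<p<\infty$, $\sigma\geq0$ and any integer $m>\frac np-\sigma$, the norm of $B_p^\sigma(\B;\ell^2)$ is equivalent to
\[
\sum_{k<m}|\nabla^kF(0)|+\|\rho^{m+\sigma}\nabla^mF\|_{L^p(\lambda_n)},
\]
where $\nabla^m$ now denotes Euclidean derivatives. If $2(\frac np-\sigma)<1$, it is also equivalent to $|F(0)|+\|\rho^\sigma|dF|\|_{L^p(\lambda_n)}$.

Put $F=g\circ\varphi_z$, $m=n+1$ and $p=\max(q,2n)$. Apply the equivalences in $B_p^{1/p}$. Since $|\rho^m\nabla^mF|\leq C$, $p\geq q$ and $q\sigma\leq1$, we get
\begin{align*}
\int_{\B}|dg|^p\bigl(1-|\varphi_z|^2\bigr)\,d\lambda_n=\int_{\B}|dF|^p\rho\,d\lambda_n
&\leq C+C\int_{\B}|\rho^m\nabla^mF|^p\rho\,d\lambda_n\\
&\leq C+C\int_{\B}|\rho^m\nabla^mF|^q\rho^{q\sigma}\,d\lambda_n\leq C .
\end{align*}
So \eqref{Cp} holds.

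Let $\widetilde k_z$ be the normalized reproducing kernel of $H^2_n$. The map $f\mapsto\widetilde k_z\,(f\circ\varphi_z)$ is unitary, and hence
\[
\|g\circ\varphi_z\|_{H^2_n}=\|g\widetilde k_z\|_{H^2_n}.
\]
The right side is at most the multiplier norm of $g$. Its boundedness in $z$ is the definition of a kernel multiplier.

(3) On the disk, $A=|dF|^2$ satisfies the hypothesis of Lemma \ref{sweep}, by the Littlewood-Paley identity. With the sub-mean value property, this gives an admissible gauge $a_F$ on $\mathbb{D}$ such that $|dF|^2\leq a_F$. Let $\Phi_F$ be its Bloch function, and put
\[
a=(a_F\circ P)\,\frac{\rho}{1-|P|^2}.
\]
Holomorphic maps do not increase $\beta$, so $a$ is a gauge and $\Phi_F\circ P$ is a Bloch function. The gauge $a$ is bounded because $|P(z)|\leq|z|$.

We claim that $|dP|^2\leq C\rho(1-|P|^2)$. This is clear where $|P|<\frac12$. Elsewhere $|z|\geq\frac12$. On the sphere through $z$ the function $1-|P|^2$ is nonnegative with bounded second derivatives, so its gradient along that sphere is $O((1-|P|^2)^{1/2})$. The complex tangential derivatives of $P$ then obey the same bound, and they enter $|dP|^2$ with weight $\rho$. The normal derivative contributes $O(\rho^2)$, and $\rho\leq1-|P|^2$. This proves the claim. Consequently
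\[
|d(F\circ P)|^2\leq(a_F\circ P)\frac{|dP|^2}{(1-|P|^2)^2}\leq Ca .
\]

By homogeneity, $P(\zeta_t)$ moves outward along a radius of the disk, or stays at $0$. Its radial parameter $t'=-\log(1-|P(\zeta_t)|)$ satisfies
\[
\frac{dt'}{dt}\geq\frac{|P|\rho}{2(1-|P|^2)},\qquad\text{so that}\qquad\frac\rho{1-|P|^2}\leq\rho+2\frac{dt'}{dt}.
\]
Therefore $\int_Ia\leq2[\re\Phi_F\circ P]_I+C$. Thus $a$ is admissible, and $F\circ P$ is tame because $e^{-1/x}\leq Cx^2$.

(4) The gauge $a=(2+\log(1/\rho))^{-2}$ has bounded integrals over radii, so it is admissible with $\Phi=0$. The hypothesis says that $\exp(-2C/|dg|)\leq a$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{geometry}}

For $0\leq r\leq1$ and $|\omega|\leq1$ we have $|1-r\omega|\approx(1-r)+|1-\omega|$. With $d=|1-\langle\zeta,\xi\rangle|$ this gives
\begin{equation}\label{Dapprox}
D(z,w)\approx e^{-t}+e^{-\tau}+d\approx e^{-m}+d .
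\end{equation}
Since $\cosh\beta(z,w)=D/(\rho(z)\rho(w))^{1/2}$, it follows that
\[
e^{\beta(z,w)}\approx e^{|t-\tau|/2}+e^{(t+\tau)/2}d .
\]
Neither $|t-\tau|$ nor $t+\tau$ increases when $t$ and $\tau$ are replaced by $\max(t-x,0)$ and $\max(\tau-x,0)$. This proves \eqref{g1}.

By \eqref{Dapprox}, $D(\zeta_m,w)\approx D(z,w)$ and $D(z,w)\geq ce^{-m}$. Together with $\rho(\zeta_m)\geq\rho(w)$, these give \eqref{g2}.

Finally, $\Lambda\approx e^\tau(e^{-m}+d)$ and $\sigma\{\xi:d<x\}\leq Cx^n$. Summing over dyadic ranges of $d$ gives
\[
\int_{\partial\B}(e^{-m}+d)^{-n-1}\,d\sigma\leq Ce^m,
\]
and \eqref{g3} follows. \qed

\subsection{Charpentier's operators on measurable forms}

Let $\eta$ be closed, measurable and majorized by a gauge. Its Euclidean coefficients are then $O(\rho^{-k})$ for some $k$. For $0<r<1$, mollify the coefficients at scale $(1-r)/2$ and evaluate them at $rw$. The resulting forms $\eta_r$ are closed and smooth on the closed ball. Their coefficients are $O(\rho^{-k})$ uniformly in $r$, and $\eta_r\to\eta$ at Lebesgue points as $r\to1$.

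For $z$ in a compact subset of $\B$, \eqref{kernel} gives
\[
|K(w,z)|\,|w-z|\leq C|w-z|^{1-2n}\rho(w)^{s-n}.
\]
If $s\geq n+k$, dominated convergence shows that $\mathcal C_s\eta_r\to\mathcal C_s\eta$ pointwise and locally boundedly. Hence the identity $\db\mathcal C_s\eta_r=\eta_r$ passes to the limit in the sense of distributions. \qed

\end{document}
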